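\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Calabi-Yau domains and surfaces of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $H_0\ge0$, we construct in any compact Riemannian three-manifold with boundary a domain that contains no complete, noncompact, properly immersed surface with compact boundary and mean curvature at most $H_0$, whatever its topology. For surfaces with an annular end, the same domain excludes every bound on the mean curvature. We also prove that the complement of any properly embedded one-manifold in a convex or smooth bounded domain of $\R^3$ contains complete proper minimal surfaces of every orientable topological type without annular ends. This gives a converse to a theorem of Mart\'{\i}n and Meeks and disproves their conjecture on Calabi-Yau domains.

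\medskip\noindent{\it 2020 Mathematics Subject Classification.} Primary 53A10; Secondary 53C42, 49Q05, 32E30.
\end{abstract}

\section{Introduction.}

Calabi \cite{cal} and Yau \cite{yau} asked whether a complete minimal surface in $\R^3$ can be bounded. After Nadirashvili \cite{na1} showed that it can, attention turned to deciding which domains contain complete minimal surfaces that are \emph{properly} immersed. Call a surface \emph{open} if it is connected, noncompact and has no boundary. Ferrer, Mart\'{\i}n and Meeks \cite{fmm} realized every open surface in this way in every convex domain and every smooth bounded domain. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{adfl2} showed that for orientable surfaces one strictly mean convex boundary point is enough. See \cite{al} for a recent survey.

The known obstructions restrict the topology of the surface. Those in \cite{an,na2} concern disks that extend continuously to the boundary. Mart\'{\i}n, Meeks and Nadirashvili \cite{mmn} removed a proper family of closed curves from a bounded domain so as to exclude complete proper minimal surfaces with an annular end. They expected the resulting domains to be \emph{universal}, that is, to contain no complete proper minimal surface at all.

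Following Mart\'{\i}n and Meeks \cite{mm}, we call $\D$ a {\bf Calabi-Yau domain} for a surface $M$ if there is no complete proper immersion $M\to\D$ with bounded mean curvature. Their main theorem states that the interior $W$ of a compact Riemannian three-manifold with nonempty boundary contains a properly embedded union $\Delta$ of smooth closed curves such that $W-\Delta$ is a Calabi-Yau domain for all surfaces with compact boundary and an annular end. They conjectured that when $W$ is a ball, the hypothesis of an annular end can be dropped.

Our first theorem produces a domain that has the property obtained in \cite{mm} and also excludes surfaces of \emph{every} topological type, up to any prescribed bound on the mean curvature. Throughout the paper, a compact boundary may be empty.

\begin{theorem}\label{th1}
Let $W$ be the interior of a smooth compact connected Riemannian three-manifold $\overline W$ with nonempty boundary, let $K\subset W$ be compact and let $H_0\geq0$. There are a domain $W_0$ with $K\subset W_0\Subset W$ and a properly embedded graph $\Gamma\subset W_0$ such that $\D=W_0-\Gamma$ has the following properties.
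\begin{enumerate}
\item No noncompact surface with compact boundary has a complete proper immersion into $\D$, or into $W_0$, with $|H|\le H_0$.
\item $\D$ is a Calabi-Yau domain for every surface with compact boundary and at least one annular end.
\end{enumerate}
\end{theorem}

In particular, bounded universal domains exist in $\R^3$. To our knowledge these are the first examples. A star-shaped one is given in Remark \ref{rem:six}, and Remark \ref{rem:concave} answers a question from \cite{adfl2}.

Unlike the domain of \cite{mm}, our domain depends on $H_0$ and is not the complement of a one-manifold in $W$. The second theorem shows that the latter difference cannot be avoided. The dependence on $H_0$ is discussed in Remark \ref{rem:H0}.

\begin{theorem}\label{th2}
Let $W\subset\R^3$ be a domain that is convex or has a smooth strictly convex boundary point, for instance a smooth bounded domain. Let $\Delta\subset W$ be a properly embedded smooth one-manifold without boundary. Then every orientable open surface without annular ends has a complete proper minimal immersion into $W$ whose image is disjoint from $\Delta$.
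\end{theorem}

Such an immersion is also proper in $W-\Delta$. Hence the conjecture of \cite{mm} and the expectation of \cite{mmn} both fail in the Euclidean ball. There are minimal counterexamples of genus zero (the sphere minus a Cantor set) and with just one end (of infinite genus). Together with the theorem of Mart\'{\i}n and Meeks, Theorem \ref{th2} gives the following classification. We do not treat the existence problem for nonorientable surfaces.

\begin{corollary}
Let $W\subset\R^3$ be a smooth bounded domain and let $\Delta$ be the one-manifold of \cite[Theorem 1.1]{mm}. Then $W-\Delta$ is a Calabi-Yau domain for an orientable open surface $M$ if and only if $M$ has an annular end.
\end{corollary}

Sections 2--4 prove Theorem \ref{th1}. Sections 5--7 prove Theorem \ref{th2}.

\section{Notation and the description of $\D$.}

Let $f\colon\Sigma\to N$ be an immersion of a surface into a Riemannian three-manifold. We use the following notation.
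\begin{enumerate}
\item $B(x,r)$ and $\overline B(x,r)$ are the open and closed metric balls of $N$.
\item $H$ is the mean curvature vector, normalized so that
\[
\Delta_\Sigma(\varphi\circ f)=\tr_\Pi\Hess\varphi+2\langle H,\nabla\varphi\rangle .
\]
Here $\Delta_\Sigma$ is the Laplacian of the induced metric and $\tr_\Pi$ is the trace over the tangent plane $\Pi$.
\item The \emph{limit set} $L(\Sigma)$ is the closed set of all limits of sequences $f(x_n)$ with $x_n$ divergent in $\Sigma$. A compact set disjoint from $L(\Sigma)$ has compact preimage. If $f$ is proper in a domain, then $L(\Sigma)$ lies in the boundary of that domain.
\end{enumerate}

\begin{definition}
Let $h\ge0$. A $C^2$ function $\varphi$ is {\bf $h$-convex} at $p\in N$ if $\tr_\Pi\Hess\varphi>2h|\nabla\varphi|$ for every plane $\Pi\subset T_pN$.
\end{definition}

This is an open condition. It makes $\varphi\circ f$ strictly subharmonic when $|H|\le h$.

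\begin{lemma}\label{lem:ex}
Given $h$ and a compact subset of $N$, there is $r>0$ with the following property. Normal coordinates $y$ centered at any point $x$ of the subset are defined and $2$-Lipschitz on $B(x,r)$, and the functions $|y|^2$ and $y_1^2+y_2^2-\frac12y_3^2$ are $h$-convex there. Also, the squared distance to a smooth embedded arc is $h$-convex near each interior point of the arc.
\end{lemma}

\begin{proof}
At the point in question the three gradients vanish, and the Hessians have eigenvalues $(2,2,2)$, $(2,2,-1)$ and $(2,2,0)$. The lemma follows by continuity and compactness.
\end{proof}

We now describe $\D$. Regard $\overline W$ as a domain in a Riemannian manifold $N$ without boundary, and enlarge $K$ so that it is nonempty and connected. Take $r$ from Lemma \ref{lem:ex} for $H_0$ and $\overline W$, and fix $0<\rho<\min\{r,\dist(K,\partial W)\}$. Cover $\partial W$ by finitely many balls $B_i=B(p_i,\rho)$ with $p_i\in\partial W$. Let $W_0$ be the component of $W-\bigcup\overline B_i$ that contains $K$. Then $W_0\Subset W$ and $\partial W_0\subset\bigcup\partial B_i$. The function
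\[
\varphi_i=\dist(p_i,\cdot)^2-\rho^2
\]
is positive on $W_0$, vanishes on $\partial B_i$ and is $H_0$-convex near $\partial B_i$.

Choose a locally finite smooth triangulation of $W_0$ subordinate to the cover by the balls $B(x,\frac12\dist(x,\partial W_0))$, $x\in W_0$. For each $\delta>0$, only finitely many of its tetrahedra have diameter at least $\delta$. Let $\Gamma$ be its $1$-skeleton and let $\D=W_0-\Gamma$.

\section{The limit set of a complete surface.}

Mart\'{\i}n and Meeks keep an annular end away from a closed curve by comparing a finite area theorem of Harvey and Lawson \cite{hl} with the infinite area of a complete end. The next lemma is a local, one-sided version of that argument. It applies to concave faces as well as to curves, and to any topology.

\begin{lemma}\label{lem:key}
Let $f\colon\Sigma\to N$ be a complete immersion with compact boundary and $|H|\le h$. Let $\varphi$ be $h$-convex on a neighborhood $O$ of a point $p$. If $\varphi>0$ on $f(\Sigma)\cap O$ and $\varphi=0$ on $L(\Sigma)\cap O$, then $p\notin L(\Sigma)$.
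\end{lemma}

\begin{proof}
Suppose $p\in L(\Sigma)$. Then $p\notin f(\Sigma)$, so there are balls $B\Subset B'\Subset B''\Subset O$ centered at $p$ with $\overline{B''}\cap f(\partial\Sigma)=\emptyset$. Take smooth functions $\eta,\zeta$ with values in $[0,1]$ such that $\eta=0$ on $B$, $\eta=1$ outside $B'$, $\zeta=1$ on $B'$, and $\zeta$ is supported in $B''$. For a small $\ve>0$, the function $\psi=\varphi-\ve\eta$ is $h$-convex on $\overline{B''}$. Omitting $f$ from the notation, we thus have $\Delta_\Sigma\psi\ge c>0$ on $f^{-1}(\overline{B''})$.

For $t>0$, let $\chi_t$ be a smooth nondecreasing function equal to $0$ on $(-\infty,t]$ and to $1$ on $[2t,\infty)$. The compact sets
\[
\overline{B''}\cap\{\psi\ge t\}\qquad\text{and}\qquad Z=(\overline{B''}-B')\cap\{\psi\ge0\}
\]
are disjoint from $L(\Sigma)$, so their preimages are compact. We may therefore integrate by parts:
\begin{align*}
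c\int_\Sigma\zeta\chi_t(\psi)
&\le-\int_\Sigma\zeta\chi_t'(\psi)|\nabla^\Sigma\psi|^2-\int_\Sigma\chi_t(\psi)\langle\nabla^\Sigma\zeta,\nabla^\Sigma\psi\rangle\\
&\le C\,\mathrm{Area}(f^{-1}(Z)).
\end{align*}
The bound is finite and independent of $t$. Since $\psi=\varphi>0$ on $f^{-1}(B)$, letting $t\to0$ shows that $f^{-1}(B)$ has finite area.

Take a divergent sequence $x_n$ with $f(x_n)\to p$. By completeness, after passing to a subsequence, the closed intrinsic balls of some radius $t_0>0$ about the $x_n$ are compact, pairwise disjoint and contained in $f^{-1}(B)$. Let $v(t)$ be the area of the intrinsic ball of radius $t\le t_0$ about $x_n$. If $t_0$ is small, then $u=\frac12\dist(f(x_n),\cdot)^2$ satisfies $\Delta_\Sigma u\ge2-Ct$ and $|\nabla u|\le t$ on this ball, with $C$ independent of $n$. The divergence theorem gives $(2-Ct)v(t)\le tv'(t)$ for almost every $t$. So $e^{Ct}v(t)/t^2$ is nondecreasing, and $v(t_0)\ge\pi e^{-Ct_0}t_0^2$. Hence $f^{-1}(B)$ has infinite area, a contradiction.
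\end{proof}

\begin{lemma}\label{lem:proper}
A complete proper immersion $f\colon\Sigma\to\D$ with compact boundary and bounded mean curvature is proper in $W_0$.
\end{lemma}

\begin{proof}
We have $L(\Sigma)\cap W_0\subset\Gamma$. Lemma \ref{lem:key}, applied to the squared distance to an edge, shows that no interior point of an edge is in $L(\Sigma)$. The vertices are isolated, so the same lemma, applied to the squared distance to a vertex, excludes them too.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{th1}]
Suppose that $f$ is such an immersion of a surface $\Sigma$. By Lemma \ref{lem:proper}, it is proper in $W_0$ in both cases. So $L(\Sigma)$ is a nonempty subset of $\bigcup\partial B_i$. Choose a minimal family of these spheres that covers $L(\Sigma)$. Some $p\in L(\Sigma)$ lies on just one sphere $\partial B_i$ of this family, and then $L(\Sigma)\subset\partial B_i$ near $p$. This contradicts Lemma \ref{lem:key} for $\varphi_i$.
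\end{proof}

\begin{remark}\label{rem:six}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Each point of the sphere $|x|=1/\sqrt3$ is within $\sqrt{2/3}<5/6$ of one of the points $\pm e_i$. So the boundary of the star-shaped domain
\[
\{x\in\R^3: |x|<1/\sqrt3,\ |x\pm e_i|>5/6\text{ for } i=1,2,3\}
\]
lies on six spheres of radius $5/6$, along which the functions $|x\pm e_i|^2$ are $1$-convex. The proof above shows that this domain satisfies item 1 with $H_0=1$.
\end{remark}

\begin{remark}\label{rem:concave}
Let $p$ be a $C^2$ boundary point of a domain in $\R^3$ at which the principal curvatures for the inner normal satisfy $\kappa_1+\kappa_2<0$. Let $d$ be the signed distance to the boundary, positive inside. Then $d+\lambda d^2$ is $0$-convex at $p$ for large $\lambda$. By Lemma \ref{lem:key}, $p$ is not a limit point of any complete proper minimal surface in the domain. Problem 1.12 of \cite{adfl2} asks for this in the case of disks that are continuous up to the boundary. For such disks, strictly concave points were excluded in \cite{an}.
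\end{remark}

\section{An annular end has only one limit point.}

As in \cite{mm}, we use the small cells of a complex to confine an annular end. Since we have removed a graph, we can do so by lifting the end to a tree of cells. The quadratic barrier in the proof is that of Hildebrandt's cone theorem \cite{hi2}.

\begin{lemma}\label{lem:point}
Let $f\colon A=\mathbb S^1\times[0,\infty)\to W_0$ be a proper immersion with $|H|\le h$ and $f(A)\cap\Gamma=\emptyset$. Then $L(A)$ is a single point.
\end{lemma}

\begin{proof}
The domain $\D$ deformation retracts, within each tetrahedron, onto the graph dual to the triangulation. All loops in a nontrivial free homotopy class of a graph cover the reduced loop of that class. So all loops in a nontrivial class of $\D$ meet one fixed tetrahedron. The loops $f(\mathbb S^1\times\{t\})$ leave every compact subset of $W_0$, and hence they are null-homotopic. Thus $f$ lifts to a map $\wt f$ into the universal cover $\wt\D$.

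Call the lifts of the closed tetrahedra minus $\Gamma$ \emph{cells}, and the lifts of the open triangles \emph{faces}. They are the vertices and edges of a tree, and each has compact preimage under $\wt f$. A face separates $\wt\D$ into two sides. Its \emph{far side} is the one containing $\wt f(\mathbb S^1\times[t,\infty))$ for large $t$, and the other is its \emph{near side}. Each cell lies on the near side of exactly one of its four faces. Starting in any cell and always leaving through that face, we obtain a ray $C_1,F_1,C_2,F_2,\ldots$ of cells and faces in the tree.

Let $A_i$ be the preimage of the closed far side of $F_i$. These closed sets decrease and have empty intersection. Let $\delta>0$ be much smaller than $\dist(W_0,\partial W)$ and than the radius $r$ of Lemma \ref{lem:ex} for $h$ and $\overline W$. Choose $k$ so that $A_k\cap\partial A=\emptyset$ and $f(A_k)$ meets only tetrahedra of diameter less than $\delta$. The lifted image of a divergent path starting on $\partial A$ crosses every $F_i$ with $i\ge k$. So the cells $C_i$ with $i>k$ project to sets of diameter less than $\delta$.

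Let $F$ be a face on the far side of $F_k$ that is not one of the $F_i$. Let $Z(F)\subset A_k$ be the compact preimage of its closed near side. We claim that
\begin{equation}\label{eq:side}
f(Z(F))\subset\overline B(x,\delta)\quad\text{for every $x$ in the projection of $F$.}
\end{equation}
We use induction on the finite number of faces met by $\wt f(Z(F))$. If $Z(F)$ is nonempty, then $\wt f(Z(F))$ meets $F$, because $A$ is connected. So the cell $C$ adjacent to $F$ on its near side projects to a set of diameter less than $\delta$. The set $Z(F)$ is the union of $\wt f^{-1}(C)$ and the sets $Z(F')$ for the other three faces $F'$ of $C$. By induction, $f(Z(F))\subset\overline B(x,2\delta)$. Therefore $\dist(x,f)^2$ is strictly subharmonic on $Z(F)$. It takes its maximum on the frontier of $Z(F)$, which $\wt f$ maps into $F$. This proves \eqref{eq:side}.

Choose a point $x_i$ in the projection of each $F_i$. For $i>k$, let $Z_i$ be the union of $\wt f^{-1}(C_i)$ and the sets $Z(F)$ for the two faces of $C_i$ other than $F_{i-1}$ and $F_i$. Then $A_k=\bigcup_{i>k}Z_i$, and $f(Z_i)\subset\overline B(x_{i-1},2\delta)$ by \eqref{eq:side}.

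Suppose that there is a first $m>k$ with $\dist(x_k,x_m)\ge10\delta$. This distance is less than $11\delta$, and $f$ maps the compact set $Z=Z_{k+1}\cup\dots\cup Z_m$ into $B(x_k,12\delta)$. Take normal coordinates at the midpoint of the geodesic from $x_k$ to $x_m$, with the $y_3$-axis along this geodesic. On the projections of $F_k$ and $F_m$ we have $y_1^2+y_2^2\le4\delta^2$ and $|y_3|\ge3\delta$, with opposite signs of $y_3$. Thus $y_1^2+y_2^2-\frac12y_3^2<0$ on the frontier of $Z$, and hence on all of $Z$ by the maximum principle. In particular $y_3\ne0$ on $f(Z)$. This is impossible, since $Z$ contains a path from $\wt f^{-1}(F_k)$ to $\wt f^{-1}(F_m)$.

It follows that $f(A_k)\subset B(x_k,12\delta)$. Since $\delta$ is arbitrarily small, the nonempty set $L(A)$ is a point.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{th1}]
Let $A$ be an annular end of a complete surface with compact boundary and bounded mean curvature, properly immersed in $\D$. By Lemmas \ref{lem:proper} and \ref{lem:point}, $L(A)=\{p\}$ with $p\in\partial W_0$. This contradicts Lemma \ref{lem:key}, applied to $A$ and $\dist(p,\cdot)^2$.
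\end{proof}

\section{Extensions of compact minimal surfaces.}

From now on the ambient space is $\R^3$. A {\bf piece} is a pair $(M,f)$, where $M$ is a smooth compact connected domain in an open Riemann surface and $f$ is a nonflat conformal minimal immersion of a neighborhood of $M$. A boundary curve $\gamma$ is {\bf trivial in} an open set $V$ if $f|_\gamma$ is a null-homotopic loop in $V$. Whenever we enlarge $M$, its complex structure is extended to the larger surface. We need two approximation theorems.

\begin{enumerate}
\item[(A)] (\cite{alo}, \cite[Theorem 3.6.1]{afl}.) In an open Riemann surface, let $S$ be a union of finitely many disjoint smooth compact domains and finitely many disjoint smooth arcs, which meet the domains only at their endpoints and transversally. A continuous map $S\to\R^3$ that is a smooth conformal minimal immersion on each domain is a uniform limit on $S$ of conformal minimal immersions defined near $S$.
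\item[(B)] (\cite[Theorem 1.1]{adfl1}.) If $(M,f)$ is a piece, then $f$ is a uniform limit on $M$ of continuous maps that are complete conformal minimal immersions of $\Int M$.
\end{enumerate}
The cited form of (A) concerns generalized conformal minimal immersions of Runge sets. To reduce to it, approximate the map on each arc by a regular curve that continues the given immersions, choose a conormal along this curve, and replace the Riemann surface by a regular neighborhood of $S$.

\begin{lemma}\label{lem:top}
Let $(M,f)$ be a piece whose boundary curves are trivial in a connected open set $V$. Let $M'$ be a compact connected oriented surface with $M\subset\Int M'$, such that each component of $M'-\Int M$ meets $\partial M'$. Then there is a piece $(M',f')$ with $f'$ arbitrarily close to $f$ on $M$, with $f'(M'-\Int M)\subset V$, and with all boundary curves trivial in $V$.
\end{lemma}

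\begin{proof}
Extend $f|_M$ to a continuous map on $M'$ that sends $M'-\Int M$ into $V$ and is constant near $\partial M'$. The surface $M'$ is obtained from $M$ by attaching collars and $1$-handles. So there are disjoint arcs attached to $M$ such that $M'$ can be shrunk, by an isotopy fixing $M$, into any neighborhood of the union $S$ of $M$ and the arcs. Apply (A) on $S$ and identify $M'$ with a sufficiently thin such neighborhood.
\end{proof}

\begin{definition}
Fix an open set $O\subset\R^3$. For open sets $V,T\subset O$, write $V\Rightarrow T$ (in $O$) if the following holds. For every piece $(M,f)$, every boundary curve $\gamma$ trivial in $V$ and every $\ve>0$, there is a piece $(M\cup P,f')$ such that:
\begin{enumerate}
\item $P$ is a compact connected planar surface, $P\cap M=\gamma$ and $\partial P\neq\gamma$;
\item $|f'-f|<\ve$ on $M$, and $f'(P)\subset O$;
\item every curve of $\partial P-\gamma$ is trivial in $T$.
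\end{enumerate}
\end{definition}

Attaching a thin collar shows that $T\Rightarrow T$. The conditions persist under uniformly small perturbations, so the relation is transitive. The next lemma shows that it is also local in $V$. Cutting a disk along arcs in this way is the device used to create Cantor ends in \cite{fo,al}.

\begin{lemma}\label{lem:union}
If $V_i\Rightarrow T$ for every $i$ in some index set, then $\bigcup V_i\Rightarrow T$.
\end{lemma}

\begin{proof}
Let $\gamma$ be trivial in $V=\bigcup V_i$. Attach a disk $E$ along $\gamma$ and extend $f|_\gamma$ to a continuous map $E\to V$. Identify $E$ with a round disk and divide it by a generic square grid, so fine that each closed cell is mapped into some $V_i$. After a small change, the map is a conformal immersion onto a tiny flat disk near each interior vertex. Apply (A) to the union of $M$, small disks about these vertices, and the grid. A thin neighborhood in $E$ of the union of $\gamma$ and the grid is a planar surface mapped into $V$, and each of its new boundary curves is trivial in some $V_i$. Now apply $V_i\Rightarrow T$ to these curves one at a time.
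\end{proof}

Let $\pi(u,v)=(u^2-v^2,\,i(u^2+v^2),\,2uv)$. This map is a double covering from $\C^2-\{0\}$ onto the set of nonzero null vectors of $\C^3$.

\begin{definition}
Let $\Sigma\subset\C$ be a closed round disk or annulus. A {\bf test surface} is a conformal minimal immersion $g$ defined near $\Sigma$, nonflat if $\Sigma$ is an annulus, such that $2\partial g=\pi(\beta)\,d\xi$ for a holomorphic map $\beta$ into $\C^2-\{0\}$.
\end{definition}

The existence of $\beta$ is a homotopy condition. It is automatic for disks, and it is preserved by translations, rotations and dilations of $\R^3$.

For disks, the next lemma is an instance of the Riemann-Hilbert method of Alarc\'on and Forstneri\v c \cite{af}, and we borrow the substitution $\xi=z^n$ in the spinors from \cite[Lemma 3.1]{adfl1}. For an annulus this substitution creates $n$ holes. The new point is to close their periods with estimates independent of $n$.

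\begin{lemma}\label{lem:glue}
Let $g\colon\Sigma\to O$ be a test surface whose boundary curves are trivial in an open set $U\subset O$. Then each $p\in g(\Int\Sigma)$ is the center of a ball $B$ with $B\Rightarrow U$.
\end{lemma}

\begin{proof}
Translate $\Sigma$ so that $0\in\Int\Sigma$ and $g(0)=p$. Choose $\delta>0$ so that the $2\delta$-neighborhoods of $g(\Sigma)$ and $g(\partial\Sigma)$ lie in $O$ and $U$, respectively. Let $B=B(p,\delta)$, and let $(M,f)$ be a piece with a boundary curve $\gamma$ such that $f(\gamma)\subset B$. Put $\Phi=2\partial f$ and $\Psi=2\partial g$. We treat the case of an annulus. For a disk, omit everything that refers to the holes.

\smallskip\noindent{\bf Step 1: the new surface.}
Enlarge $M$ to $M_1$ by adding a thin collar along $\gamma$ that $f$ maps into $B$. We can arrange that $M_1-M$ contains a conformal annulus $A=\{e^{-2s}\le|z|\le e^s\}$, where $\{|z|=e^s\}$ is the new boundary curve. Set
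\begin{gather*}
M_0=M_1-\{|z|>e^{-s}\},\qquad A_0=A\cap M_0,\\
A_n=\{z\in A:z^n\in\Sigma\},\qquad M^n=M_0\cup A_n.
\end{gather*}
For large $n$ we have $A_0\subset A_n\subset\{|z|\le e^{C/n}\}$, and $M^n$ is obtained from $M$ by attaching a planar surface along $\gamma$. The inner boundary circle of $\Sigma$ does not surround $0$, so it lifts to $n$ boundary curves $c_1,\dots,c_n$ of $M^n$. Choose a bouquet of loops $\alpha_1,\dots,\alpha_m$ in $M$ onto which $M_1$ deformation retracts. The $\alpha_i$ and the $c_j$ generate $H_1(M^n)$. All constants below are independent of $n$.

A holomorphic function $u$ on $A_n$ determines, linearly, a holomorphic function $\hat u$ on $M^n$ with
\begin{equation}\label{eq:cousin}
\sup_{M_0}|\hat u|+\sup_{A_n}|\hat u-u|\le C\sup_{A_0}|u|.
\end{equation}
Indeed, fix a cutoff function $\chi$ that rises from $0$ to $1$ across $A_0$. Put $\hat u=\chi u-v$, where $v$ solves $\bar\partial v=u\,\bar\partial\chi$ near $M_1$ by means of a fixed Cauchy kernel.

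\smallskip\noindent{\bf Step 2: a null form with small periods.}
The Gauss map of $f$ is a quotient of holomorphic functions without common zeros. Hence $\Phi=\pi(a)\theta$ near $M_1$, where $a$ is a holomorphic map into $\C^2-\{0\}$ and $\theta$ is a holomorphic $1$-form without zeros. Write $\theta=\mu(z)\,dz/z$ on $A$, and let $n$ have the parity of the winding number of $\mu$. Then
\[
b=\bigl(nz^n/\mu(z)\bigr)^{1/2}\beta(z^n)
\]
is single valued on $A_n$ and satisfies $|b|\le C\sqrt n\,|z|^{n/2}$. The form $\Psi_n=\pi(b)\theta$ is the pullback of $\Psi$ by $z^n$.

The image of $a+\hat b$ has measure zero in $\C^2$. So there is $w_n\in\C^2$ with $|w_n|\le e^{-n}$ such that the null form
\[
\Phi_n=\pi(a+\hat b+w_n)\,\theta
\]
has no zeros on $M^n$. Since $\pi$ is quadratic, \eqref{eq:cousin} gives, for some $c>0$,
\begin{equation}\label{eq:err}
\begin{aligned}
\Phi_n-\Phi&=O(e^{-cn})&&\text{on }M_0,\\
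|\Phi_n-\Phi-\Psi_n|&\le C\bigl(\sqrt n\,|z|^{n/2}+e^{-cn}\bigr)|dz|&&\text{on }A_n.
\end{aligned}
\end{equation}

Fix a disk $\{|\xi|\le r_0\}\subset\Int\Sigma$. Every point of $A_n$ is reached from $A_0$ by a radial segment in $\{|z^n|\le r_0\}$, followed by the lift of a path of bounded length in $\Sigma\cap\{|\xi|\ge r_0\}$. Such a lift has length $O(1/n)$, as does each $c_j$. Along all these paths, and along the $c_j$, we obtain
\begin{equation}\label{eq:path}
\int|\Psi_n|\le C,\qquad\int|\Phi_n-\Phi-\Psi_n|\le Cn^{-1/2}.
\end{equation}
For a holomorphic function $\tau$ on $M^n$, let $\mathcal P(\tau)\in(\C^3)^m\times(\C^3)^n$ list the periods of $\tau\Phi_n$ on the $\alpha_i$ and the $c_j$. We use the maximum norm on this space. Since $\re\Phi$ and $\re\Psi_n$ are exact, \eqref{eq:err} and \eqref{eq:path} give $|\re\mathcal P(1)|\le Cn^{-1/2}$.

\smallskip\noindent{\bf Step 3: for large $n$, the equation $\mathcal P(\tau)=y$ has a solution with $\sup|\tau|\le C|y|$.}
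First, the map $\tau\mapsto(\int_{\alpha_i}\tau\Phi)_i$ sends the holomorphic functions on $M_1$ onto $(\C^3)^m$. Otherwise there are $\lambda_i\in\C^3$, not all zero, with $\sum_i\int_{\alpha_i}\tau\,\lambda_i\cdot\Phi=0$ for all $\tau$. By the Mergelyan-Bishop theorem \cite{bi}, these $\tau$ are dense in the continuous functions on the bouquet. So each $\lambda_i\cdot\Phi$ vanishes along $\alpha_i$, and hence identically. A complex plane contains at most two null lines, so $f$ would be flat.

Write $y=(y',y'')$. Choose $\tau_1$ holomorphic on $M_1$, linear in $y'$ and independent of $n$, with $\int_{\alpha_i}\tau_1\Phi=y_i'$. Put
\[
t_j=y_j''-\int_{c_j}\tau_1\Phi_n\in\C^3.
\]
By \eqref{eq:path}, $|t_j|\le C_1|y|$ for some constant $C_1$.

We next construct functions adapted to a single hole. The set $\wt\Sigma=\{\zeta\in\C:e^\zeta\in\Sigma\}$ lies in a left half-plane. Let $\wt\Psi$ be the pullback of $\Psi$ to it. The hole of $\Sigma$ lifts to disks $E_k=E_0+2\pi ik$, $k\in\Z$, with disjoint closures. We claim that there are rational functions $R_1,R_2,R_3$ such that $|R_l|\le C/(1+|\zeta|^2)$ on $\wt\Sigma$ and
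\begin{equation}\label{eq:R}
\sum_{l=1}^3\sum_{k\in\Z}\Bigl|\int_{\partial E_k}R_l\wt\Psi-\delta_{k0}\,e_l\Bigr|\le\frac1{4C_1}.
\end{equation}
Since $g$ is nonflat, the argument just given provides functions $r_l$, holomorphic near $\partial E_0$, with $\int_{\partial E_0}r_l\wt\Psi=e_l$. Pick $\zeta_0\in E_0$ and a point $\zeta_1$ to the right of $\wt\Sigma$. Let $J$ be a bounded Jordan domain that contains $\overline E_0\cup\{\zeta_1\}$ and misses the other $\overline E_k$. Runge's theorem on the sphere gives rational functions $S_l$, with poles only at $\zeta_0$ and $\zeta_1$, that are arbitrarily close to $(\zeta-\zeta_0)^2r_l$ on $\partial E_0$ and to $0$ outside $J$. The functions $R_l=S_l/(\zeta-\zeta_0)^2$ prove the claim, because $\wt\Psi$ is periodic and $\sum_{k\ne0}k^{-2}$ converges.

Write $z=e^{\zeta/n}$, and number and orient the curves so that $c_j$ is the image of $\partial E_j$. Extend $t_j=(t_{j1},t_{j2},t_{j3})$ to an $n$-periodic sequence and set
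\[
u=\sum_{k\in\Z}\sum_{l=1}^3t_{kl}\,R_l(\zeta-2\pi ik).
\]
This function has period $2\pi in$, so it is a holomorphic function of $z\in A_n$. It satisfies $|u|\le C|y|$. On $A_0$ we have $\re\zeta\le-ns$, and so there
\[
|u|\le C|y|\sum_k(n^2s^2+k^2)^{-1}\le C|y|/n.
\]
By \eqref{eq:R}, $|\int_{c_j}u\Psi_n-t_j|\le|y|/4$ for every $j$. The function $\tau_y=\tau_1+\hat u$ depends linearly on $y$, and \eqref{eq:cousin}--\eqref{eq:path} give
\[
\sup|\tau_y|\le C|y|,\qquad|\mathcal P(\tau_y)-y|\le\bigl(\tfrac14+Cn^{-1/2}\bigr)|y|.
\]
For large $n$, the linear map $y\mapsto\mathcal P(\tau_y)$ therefore has an inverse of norm at most $2$. This completes Step 3.

\smallskip\noindent{\bf Step 4: the immersion.}
Choose $\tau$ with $\mathcal P(\tau)=-\re\mathcal P(1)$ and $\sup|\tau|\le Cn^{-1/2}$. The form $(1+\tau)\Phi_n$ is holomorphic near $M^n$, is null, and has no zeros and no real periods. The real part of its integral is a conformal minimal immersion $f_n$, which we normalize to agree with $f$ at a fixed point of $M$. By \eqref{eq:err} and \eqref{eq:path}, as $n\to\infty$,
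\[
\sup_{M_0}|f_n-f|\to0,\qquad\sup_{z\in A_n}|f_n(z)-f(z)-g(z^n)+p|\to0.
\]
For large $n$, it follows that $f_n$ maps the closure of $M_0-M$ into $B$, and that $|f_n(z)-g(z^n)|<2\delta$ on $A_n$. So the attached planar surface is mapped into $O$. Each new boundary curve is linearly homotopic in $U$ to a multiple of a boundary curve of $g$, and hence it is trivial in $U$.
\end{proof}

\section{Moving boundary curves past $\Delta$.}

Lemma \ref{lem:glue} shows that the set of points at which boundary curves get stuck has the following property. We will prove that a one-manifold cannot support such a set.

\begin{definition}
A relatively closed subset $F$ of an open set $O$ is {\bf impenetrable in $O$} if every test surface in $O$ whose boundary curves are trivial in $O-F$ is disjoint from $F$.
\end{definition}

The first restriction comes from disks tangent to a mean convex level set, as used in \cite{adfl2}.

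\begin{lemma}\label{lem:max}
Let $F$ be impenetrable in $O$ and let $p\in F$. Suppose that $u$ is smooth near $p$, that $\nabla u(p)\ne0$, and that $\tr_\Pi\Hess u(p)>0$ for $\Pi=\nabla u(p)^\perp$. Then $u|_F$ does not have a local maximum at $p$.
\end{lemma}

\begin{proof}
Every traceless quadratic form on $\Pi$ is the second fundamental form at $p$ of a plane or a catenoid tangent to $\Pi$. Choose this surface so as to cancel the traceless part of $\Hess u|_\Pi$. The restriction of $u$ to it then has a nondegenerate minimum at $p$. So there are arbitrarily small test disks through $p$ with boundary in $\{u>u(p)\}$. This set meets suitable small neighborhoods of $p$ in contractible sets. If $p$ were a local maximum of $u|_F$, these sets would lie in $O-F$, contrary to impenetrability.
\end{proof}

The second restriction comes from an annulus that crosses a wedge without touching its edge.

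\begin{lemma}\label{lem:wedge}
Let $\kappa>0$, let $V=\{x_3\le-\kappa|x_2|\}$ and let $\ell$ be the $x_1$-axis. Every point of $V-\ell$ lies on a test annulus in $\{x_3<0\}$ whose boundary curves are trivial in $\R^3-V$.
\end{lemma}

\begin{proof}
Consider the wider wedge $\{x_3\le-\frac\kappa2|x_2|\}$, and let $2\omega<\pi$ be its angle. On one face use the coordinates $(x_1,t)$, where $t$ is the distance to $\ell$. Let $\Lambda_+$ be the boundary of the rectangle $[0,l]\times[\delta,1]$, and let $\Lambda_-$ be its mirror image in the other face. The segments joining mirror points form an annulus of area at most
\[
2\sin\omega\int_{\Lambda_+}t\,ds\le2\sin\omega\,\bigl(l(1+\delta)+1\bigr).
\]
For small $\delta>0$ and large $l$, this is less than $2l(1-\delta)$, the total area of the two least area disks. The inequality persists when $\Lambda_\pm$ are replaced by nearby mirror-symmetric smooth convex curves in the faces.

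By Douglas's theorem \cite{do}, this inequality implies that $\Lambda_+\cup\Lambda_-$ bounds a least area annulus, with a conformal harmonic parametrization $g$ on $\{1\le|\xi|\le R\}$. It is smooth up to the boundary \cite{hi1}. A least area annulus whose boundary lies on the boundary of a convex body is embedded \cite{my}, so $g$ has no interior branch points. It is nonflat, and by the convex hull property it lies in the wider wedge and in $\{x_3<0\}$.

We check that $\psi=2\partial g/d\xi$ lifts through $\pi$. For this computation, rotate $\R^3$ so that the curve $g(\{|\xi|=1\})$ is horizontal and the annulus lies above it. Use polar coordinates $\xi=re^{i\phi}$. By the Hopf lemma, the third component of $g_r$ is positive on the unit circle. Conformality then gives, on that circle,
\[
g_\phi=\lambda(\cos\vartheta,\sin\vartheta,0),\qquad
g_r=\lambda\bigl(-\nu\sin\vartheta,\nu\cos\vartheta,\sqrt{1-\nu^2}\bigr),
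\]
with $\lambda>0$ and $|\nu|<1$. The angle $\vartheta$ changes by $\pm2\pi$ around the convex curve. Since $\xi\psi=g_r-ig_\phi$, we find
\[
\psi_1-i\psi_2=-i\lambda(1+\nu)e^{-i\vartheta}/\xi,
\]
which has no zeros and has even winding number. So $u=((\psi_1-i\psi_2)/2)^{1/2}$ and $v=\psi_3/(2u)$ define a lift on the circle. Hence $\psi$ lifts on the annulus.

The ratio $x_2/x_3$ takes the values $2/\kappa$ and $-2/\kappa$ on the two boundary curves. A slightly smaller annulus is therefore a test surface with boundary in the contractible set $\R^3-V$, and on it $x_2/x_3$ takes every value in $[-1/\kappa,1/\kappa]$. Its images under dilations and translations along $\ell$ cover $V-\ell$.
\end{proof}

For the rest of this section, $G\subset\R^3$ is open, $\Delta\subset G$ is a properly embedded smooth one-manifold without boundary, and $Q\subset Q'$ are nonempty compact convex sets with $Q'-Q\subset G$. Put
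\[
O=G-(Q\cup\Delta),\qquad T=G-(Q'\cup\Delta).
\]

\begin{lemma}\label{lem:empty}
If $F\subset Q'$ is impenetrable in $O$, then $F$ is empty.
\end{lemma}

\begin{proof}
Suppose $F\ne\emptyset$. Let $X=\overline F\cup Q$ and $E=X-O$. Then $E$ is compact, $X=F\cup E$ and $E\subset Q\cup\Delta$. By Lemma \ref{lem:max}, a point of $X$ farthest from a given point of $\R^3$ is never in $F$. So every closed ball containing $E$ contains $X$, and $X$ lies in the convex hull of $E$.

Take a closed ball that contains $Q$ but not all of $F$, and let $q$ be a point of $X$ farthest from its center. Then $q\in\overline F\cap\Delta$ and $q\notin Q$. Choose coordinates with $q=0$ and with the center at $-Re_3$, $R>0$. Then $x_3\le-|x|^2/(2R)$ on $X$. Let $\ell$ be the tangent line of $\Delta$ at $0$. Since $E$ is compact and is contained in $\Delta$ near $0$, we have $\dist(x,\ell)\le C|x|^2$ on $E$. Thus, for some $\kappa>0$, the convex cone
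\[
Y=\{x:x_3\le-\kappa\dist(x,\ell)\}
\]
contains $E$, and hence contains $X$.

Let $\mathcal C\subset Y$ be the closed cone of all limits of sequences $\lambda_ip_i$ with $p_i\in F$ and $\lambda_i\to\infty$. We claim that $\mathcal C-\ell$ is impenetrable in $\R^3-\ell$. Suppose that a test surface $g$ in $\R^3-\ell$ has boundary curves trivial in $\R^3-(\mathcal C\cup\ell)$ and passes through a point $y=\lim\lambda_ip_i$ of $\mathcal C$. The maps $x\mapsto p_i+(x-y)/\lambda_i$ send $g$ to test surfaces through $p_i$. Since $\lambda_i\Delta\to\ell$ on compact sets, these lie in $O$ for large $i$. The null-homotopies have compact image disjoint from $\mathcal C\cup\ell$, so for large $i$ the same maps send them into $O-F$. This contradicts the impenetrability of $F$ and proves the claim.

We now show that $\mathcal C\subset\ell$.

\smallskip\noindent{\bf Case A: $\ell$ is horizontal.}
We may take $\ell$ to be the $x_1$-axis. Then $Y\subset\{x_3\le-\kappa|x_2|\}$, so $\mathcal C-\ell$ is empty by Lemma \ref{lem:wedge}.

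\smallskip\noindent{\bf Case B: $\ell$ is not horizontal.}
Then $x_3<0$ on $Y-\{0\}$, and the slice $\mathcal C\cap\{x_3=-1\}$ is compact. Let $o$ be the point of $\ell$ at height $-1$. If $\mathcal C\not\subset\ell$, let $y$ be a point of the slice farthest from $o$, at distance $\rho>0$. The convex function $u(x)=|x+x_3o|+\rho x_3$ is nonpositive on $\mathcal C$ and vanishes at $y$. It is smooth near $y$, with nonzero gradient. Its Hessian at $y$ is positive on the horizontal direction perpendicular to $y-o$, which is tangent to the level set. This contradicts Lemma \ref{lem:max}.

\smallskip
Near $0$, let $d$ be the distance to $\Delta$, and let $s$ be the arclength parameter of the nearest point of $\Delta$, with $s(0)=0$. Since $\mathcal C\subset\ell$, we have $d=o(|x|)$ as $x\to0$ in $\overline F$. Choose $r>0$ so small that $\overline B(0,r)\subset G-Q$, that $|s|\le2|x|$ on this ball, and that $d\le|x|/10$ on $\overline F\cap\overline B(0,r)$. Pick $p\in F$ with $|p|\le r/10$ and set
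\[
u=d^2-\tfrac12\bigl(s-s(p)\bigr)^2.
\]
For small $r$, the eigenvalues of $\Hess u$ on the ball are close to $(2,2,-1)$, so $u$ is $0$-convex there.

On $\overline F\cap\partial B(0,r)$ we have $d\le r/10$ and $|s|\ge9r/10$, so $u<0$. Also $u\le0$ on $\Delta$, while $u(p)>0$. Hence the maximum of $u$ on $\overline F\cap\overline B(0,r)$ is attained at a point of $F\cap B(0,r)$. At that point the derivative of $u$ in the direction $\nabla d$ is $2d\ne0$. This again contradicts Lemma \ref{lem:max}.
\end{proof}

\begin{lemma}\label{lem:push}
$O\Rightarrow T$ in $O$.
\end{lemma}

\begin{proof}
Let $U$ be the union of all open sets $V\subset O$ with $V\Rightarrow T$. Then $T\subset U$, and $U\Rightarrow T$ by Lemma \ref{lem:union}. By Lemma \ref{lem:glue} and transitivity, every test surface in $O$ with boundary curves trivial in $U$ lies in $U$. So $O-U$ is impenetrable in $O$. It is contained in $Q'$, and hence it is empty by Lemma \ref{lem:empty}.
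\end{proof}

\section{Proof of Theorem \ref{th2}.}

We first choose an open set $G\subset W$ and nonempty compact convex sets $Q_1\subset Q_2\subset\cdots$. If $W$ is convex, let $G=W$ and let the $Q_j$ be an exhaustion of $W$. Otherwise, choose coordinates near the strictly convex point in which $W$ contains a small cap
\[
G=\{(x',x_3):x'\in\Omega,\ 0<x_3<w(x')\}.
\]
Here $\Omega\subset\R^2$ is a bounded convex domain, $w$ is concave, positive on $\Omega$ and zero on $\partial\Omega$, and the graph of $w$ lies in $\partial W$. In this case let
\[
Q_j=\{(x',x_3):x'\in\overline\Omega,\ 0\le x_3\le(1-2^{-j})w(x')\}.
\]
In both cases $Q_{j+1}-Q_j\subset G$, the open sets $O_j=G-(Q_j\cup\Delta)$ are nonempty and connected, and each compact subset of $W$ misses $O_j$ for large $j$. By Lemma \ref{lem:push}, $O_j\Rightarrow O_{j+1}$ in $O_j$.

Let $M$ be an oriented open surface without annular ends. Call a compact connected subsurface $S\subset M$ \emph{standard} if every component of $M-\Int S$ is noncompact and has exactly one boundary curve. Every compact subset of $M$ lies in the interior of a standard subsurface \cite{as}. The hypothesis on the ends is used only in the next lemma.

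\begin{lemma}\label{lem:room}
Let $S$ be standard and let $Y$ be a component of $M-\Int S$. For every $k\ge1$ there is a compact connected planar surface $P\subset Y$, bounded by $\partial Y$ and $k$ further curves, such that no component of $Y-P$ has compact closure.
\end{lemma}

\begin{proof}
Since $Y$ has no annular end, it has infinite genus or infinitely many ends. In the first case, $Y$ contains a compact surface of genus $k-1$ bounded by $\partial Y$ and one other curve. This surface is the union of two spheres with $k+1$ holes, glued along $k$ curves. Let $P$ be the one containing $\partial Y$.

In the second case, a large standard subsurface meets $Y$ in a connected surface with at least $k$ boundary curves besides $\partial Y$. Join $k-1$ of them to $\partial Y$ by disjoint arcs in this surface. Let $P$ be a regular neighborhood, in this surface, of the union of $\partial Y$, the $k-1$ curves and the arcs.
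\end{proof}

Fix a closed disk $S_1\subset M$, a point $x_0\in\Int S_1$ and a compact exhaustion $K_j$ of $M$. Take a piece $(S_1,f_1)$ with image in $O_1$. We construct standard subsurfaces $S_j$, with $S_j\cup K_j\subset\Int S_{j+1}$, and pieces $(S_j,f_j)$ with compatible complex structures, such that:
\begin{enumerate}
\item $f_j(S_1)\subset O_1$, and $f_j(S_{i+1}-\Int S_i)\subset O_i$ for $i<j$;
\item the boundary curves of $(S_j,f_j)$ are trivial in $O_j$;
\item the distance from $x_0$ to $\partial S_j$ in the metric of $f_j$ exceeds $j-1$;
\item $|f_{j+1}-f_j|<\ve_j$ on $S_j$, where $\ve_j>0$ may be prescribed once $f_j$ is known.
\end{enumerate}

Given $(S_j,f_j)$, apply $O_j\Rightarrow O_{j+1}$ to each boundary curve in turn. We obtain a piece $(S',f')$, where $S'$ is $S_j$ with one planar surface attached along each boundary curve. The attached surfaces are mapped into $O_j$, and the boundary curves of $S'$ are trivial in $O_{j+1}$. By Lemma \ref{lem:room}, the inclusion $S_j\subset M$ extends to an embedding $S'\subset M$ such that $M-\Int S'$ has no compact component.

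Choose a standard $S''$ with $S'\cup K_j\subset\Int S''$. Every component of $S''-\Int S'$ meets $\partial S''$, so we can apply Lemma \ref{lem:top} with $V=O_{j+1}$ and obtain a piece on $S''$. Finally, apply (B) and remove thin collars of $\partial S''$ to obtain $(S_{j+1},f_{j+1})$. If the approximations are close enough and the collars are thin enough, then conditions 1--4 hold.

The complex structures of the $S_j$ define one on $M$. Uniform convergence of harmonic maps implies $C^1$ convergence on compact subsets of the interior. So if the $\ve_j$ decrease fast enough, the $f_j$ converge to a conformal minimal immersion $f\colon M\to\R^3$ such that, for all $j$,
\[
f(S_1)\subset O_1,\qquad f(S_{j+1}-\Int S_j)\subset O_j,\qquad\dist_f(x_0,\partial S_j)\ge j-2.
\]
Thus $f$ is complete and $f(M)\subset G-\Delta$. Since $f(M-S_j)\subset O_j$, it is proper in $W$. This proves Theorem \ref{th2}.\hfill$\Box$

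\begin{remark}\label{rem:H0}
Let $W\subset\R^3$ be a domain with a boundary point $p$ near which $W$ is one side of a smooth surface. Inversion in a small sphere tangent to $\partial W$ at $p$ from outside makes $p$ a strictly convex boundary point. The minimal surfaces constructed above in the inverted domain lie in a small cap near $p$. There the inversion is conformal with bounded derivatives, so it preserves completeness and boundedness of the mean curvature. Hence neither $W$ nor the complement in $W$ of a properly embedded one-manifold is a Calabi-Yau domain for any orientable open surface without annular ends. In particular, for the Euclidean domains $W_0$ of Section 2, the condition $|H|\le H_0$ cannot be weakened to boundedness of $H$.
\end{remark}

We have not decided whether some wilder domain excludes all topological types and all bounds on the mean curvature at once. Remark \ref{rem:H0} suggests that none does.

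\begin{conjecture}
Every domain in $\R^3$ contains a complete, properly immersed open surface with bounded mean curvature.
\end{conjecture}

\end{document}
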